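\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Decremental Dominators and Strong Connectivity under Failures\\ in $O(mn)$ Time and Linear Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We maintain a directed graph $G$ with $n$ vertices and initially $m$ edges under edge deletions, so that we can test in constant time whether two given vertices stay strongly connected when a given vertex or edge fails. Our data structure takes $O(mn)$ expected total time and $O(m+n)$ space, and its answers are always correct. Within the same bounds we maintain the dominator tree of an arbitrary flow graph, and a subgraph with $O(n)$ edges that preserves the strongly connected components under every single failure.

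The best previous bounds, due to Georgiadis, Hansen, Italiano, Krinninger and Parotsidis (ICALP 2017), were $O(mn\log n)$ deterministic time and $O(n^2\log n)$ space, and reducing the space was left open. Our space is linear, and our running time cannot be improved by a polynomial factor unless the \textsf{OMv} Conjecture fails.
\end{abstract}

\section{Introduction}

A \emph{decremental} graph algorithm answers queries about a graph whose edges are deleted one at a time. Its efficiency is measured by the total time for all deletions. For a digraph $G$ with $n$ vertices and initially $m\ge1$ edges, the strongly connected components (SCCs) can be maintained in $O(mn)$ total time, by the randomized algorithm of Roditty and Zwick~\cite{RZ} or the deterministic algorithm of \L\k{a}cki~\cite{Lacki}. Later work reduced this to $O(m\log^4 n)$ expected time~\cite{BPW} and to $m^{1+o(1)}$ deterministic time~\cite{BCK}.

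Georgiadis, Hansen, Italiano, Krinninger and Parotsidis~\cite{GHIKP} introduced the \emph{extended decremental SCC problem}, in which a query $(u,v,w)$ asks whether $u$ and $v$ lie in the same SCC of $G\setminus w$. They solved it deterministically in $O(mn\log n)$ total time and $O(n^2\log n)$ space, and obtained the same bounds for the dominator tree of a flow graph. They also showed that, under the \textsf{OMv} Conjecture~\cite{HKNS}, neither problem admits total time $O((mn)^{1-\epsilon})$ with fast queries, and they asked whether the space can be reduced.

To our knowledge these bounds have not been improved. Running the newer SCC algorithms on each of the $n$ graphs $G\setminus w$ is slower and takes $\Omega(mn)$ space. Total time $O(mn)$ with linear space is known for edge \emph{insertions}~\cite{GIP18}, and for decremental dominators in \emph{reducible} flow graphs~\cite{GHIKP}. We obtain these bounds for deletions in all digraphs.

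\begin{theorem}\label{thm:main}
A digraph $G$ can be maintained under edge deletions in $O(mn)$ expected total time and $O(m+n)$ worst-case space, so that for any vertices $u,v$ and any vertex or edge $x$ we can decide in $O(1)$ worst-case time whether $u$ and $v$ are strongly connected in $G\setminus x$. Within the same bounds we maintain a spanning subgraph $H$ with $O(n)$ edges such that $H$ and $G$ have the same SCCs, and so do $H\setminus x$ and $G\setminus x$ for every vertex or edge $x$.
\end{theorem}

\begin{theorem}\label{thm:dom}
The dominator tree of any flow graph can be maintained explicitly under edge deletions in $O(mn)$ expected total time and $O(m+n)$ worst-case space.
\end{theorem}

Through $H$ we also maintain the $2$-edge-connected components and support further failure queries (Corollary~\ref{cor:apps}). Georgiadis, Giannis and Italiano~\cite{GGI} maintain these components in $n^{2+o(1)}$ total time, provided that a fixed spanning tree of $G$ and one of its reverse are never touched. For unrestricted deletions the previous bound was $O(mn\log n)$ expected time~\cite{GHIKP}.

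Our algorithms are Las Vegas. The query answers and the dominator tree depend only on the current graph. Hence the time bounds also hold against an adversary who chooses deletions after seeing these outputs, though not one who sees the edges of $H$. We do not know how to achieve the same bounds deterministically.

\paragraph{Techniques.}
We group siblings of the dominator tree into \emph{classes}: two siblings belong together if they are strongly connected without their parent. Classes, and the loops they span, are vertex analogues of the auxiliary components and hyperloops that Georgiadis, Italiano and Parotsidis use for insertions~\cite{GIP16,GIP18}. Deletions can only split classes, so we can afford $O(m)$ time per split. Between splits, the graph behaves essentially like a reducible one.

The main difficulty is to detect a split. We show that membership in a class is equivalent to the existence of certain pairs of disjoint paths, and we maintain the shortest such pairs to and from a pivot in each class. To do so we raise integer labels in the manner of Even and Shiloach~\cite{ES}, using a path formula in the style of Suurballe and Tarjan~\cite{ST}. When a class loses $j$ vertices, the labels in the part containing the pivot drop by at most $j$. Their upper bound also drops by $j$, so no progress is lost in that part. Choosing the pivot at random, as in~\cite{RZ}, pays for the other parts.

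\section{Notation and Terminology}

We work on a word RAM. Graphs may have parallel edges, and edges are specified by pointers. A \emph{flow graph} $G=(V,E,s)$ is a digraph in which $s$ reaches every vertex. We discard its self-loops and the edges entering $s$. A \emph{flow subgraph} is a spanning subgraph that is again a flow graph. An edge is a \emph{bridge} if deleting it makes some vertex unreachable. An edge of a digraph is a \emph{strong bridge} if deleting it increases the number of SCCs. We write $\deg(v)$ for the initial in-degree of $v$, and $\deg(X)=\sum_{v\in X}\deg(v)$.

A vertex $x$ \emph{dominates} $v$ if it lies on all paths from $s$ to $v$. This is the ancestor relation of the \emph{dominator tree} $D$. Let $d(v)$ be the parent of $v$, let $D(v)$ be its set of descendants (including $v$), and let $D(X)=\bigcup_{v\in X}D(v)$. We abbreviate nearest common ancestor to NCA.

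We use the following standard facts freely. Every edge $(u,v)$ has $u\in D(d(v))$. Thus an edge can enter $D(x)$ only at $x$, and a simple path from $s$ to a vertex of $D(x)$ stays in $D(x)$ once it reaches $x$. Every dominance relation of $G$ holds in all its flow subgraphs.

We rely on three known tools, each of which uses linear space.
\begin{itemize}
\item[(T1)] The dominator tree and the loop nesting forest of a flow graph can be computed in linear time~\cite{BGKRTW}. Given a depth-first search (DFS) tree, the latter is the inclusion forest of the sets $\mathit{loop}(x)$, where $\mathit{loop}(x)$ is the SCC of $x$ in the subgraph induced by its DFS descendants.
\item[(T2)] In a rooted tree, leaf insertions and NCA queries take $O(1)$ amortized time each~\cite{Gabow}. In a static tree, NCA queries take $O(1)$ worst-case time after linear preprocessing~\cite{HT}.
\item[(T3)] In a rooted tree, after linear preprocessing, marking a vertex and finding the nearest marked ancestor of a vertex take $O(1)$ amortized time each, if marks are never removed~\cite{Westbrook,AFILS}.
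\end{itemize}
All our dictionaries share one chained hash table of size $O(m)$ with a universal hash function, so that an operation takes $O(1)$ expected time.

\section{A Data Structure for Maintaining Classes}\label{sec:classes}

Throughout Sections~\ref{sec:classes} and~\ref{sec:trees}, $G=(V,E,s)$ is a flow graph.

\subsection{Classes and Loops}

\begin{definition}
Two vertices $u,v\ne s$ are in the same \emph{class} if $d(u)=d(v)$ and they are strongly connected in $G\setminus d(v)$. For a class $K$, let $d(K)$ be the common parent of its vertices. The \emph{loop} $L(K)$ is the SCC of $G\setminus d(K)$ that contains $K$. An \emph{entry} of $K$ is an edge that enters $D(K)$ from outside; its head necessarily lies in $K$.
\end{definition}

For $u,v\neq s$, a \emph{$(u,v)$-fan} consists of a simple path from $s$ to $v$ and a simple path from $u$ to $v$ that share only $v$. Let $F(u,v)$ be the least number of edges in such a fan, or $\infty$ if there is none. Note that $F(v,v)=\dist(s,v)$, and that every finite value of $F$ is at most $|V|-1$.

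\begin{lemma}\label{lem:fan}
Vertices $u,v\ne s$ are in the same class if and only if $F(u,v)$ and $F(v,u)$ are finite. In particular, the classes of a flow subgraph refine the classes of $G$.
\end{lemma}
\begin{proof}
Let $u\ne v$. The first path of a $(u,v)$-fan contains $d(v)$, so the second avoids it. Conversely, suppose some path from $u$ to $v$ avoids $d(v)$. It lies in $D(d(v))\setminus d(v)$, so it avoids all proper dominators of $v$. Then no vertex other than $v$ meets all paths from $\{s,u\}$ to $v$, and Menger's theorem gives a fan.

Thus $F(u,v)$ is finite exactly when $u$ reaches $v$ in $G\setminus d(v)$, and in that case $d(u)\in D(d(v))$. Apply this in both directions.
\end{proof}

\begin{lemma}\label{lem:entries}
For every class $K$ the following hold.
\begin{itemize}
\item[(a)] $L(K)\subseteq D(K)$.
\item[(b)] Every simple path from $s$ to the tail of an entry of $K$ avoids $D(K)$.
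\item[(c)] The vertex $d(K)$ is the NCA in $D$ of the tails of the entries of $K$.
\item[(d)] An edge with head in $K$ is a bridge if and only if it is the only entry of $K$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $p=d(K)$.

(a) A vertex $y\in L(K)$ reaches $K$ avoiding $p$, so $y\in D(x)$ for a child $x$ of $p$. A path from $K$ to $y$ inside $L(K)$ contains $x$. Hence $x\in L(K)$, and so $x\in K$.

(b) Otherwise the path visits $p$, then $K$, and then the tail $u$. Together with the entry, this puts $u$ in $L(K)\subseteq D(K)$, a contradiction.

(c) All tails lie in $D(p)$. Every path from $s$ to $K$ uses an entry, so the NCA of the tails dominates all of $K$. It is not in $K$, since the tails are outside $D(K)$. Hence it is $p$.

(d) A sole entry is clearly a bridge. Conversely, a bridge $e=(x,y)$ with $y\in K$ lies on all paths from $s$ to $y$. So $x=p$, and $e$ is an entry. Given a second entry, we could reach its tail as in (b), cross it, and continue to $y$ inside $L(K)$, all without using $e$.
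\end{proof}

A linear order of the classes is \emph{admissible} if the tail of every entry of a class is $s$ or lies in an earlier class. For such an order, let $V_{\ge K}$ be the union of $K$ and all later classes. By Lemma~\ref{lem:entries}(c) and induction, $d(K)\notin V_{\ge K}$ for every $K$. Hence $D(K)\subseteq V_{\ge K}$. No edge of $G[V_{\ge K}]$ enters $D(K)$, and $K$ reaches all of $D(K)$ inside $D(K)$. Therefore
\begin{equation}\label{eq:loop}
L(K)=\{v : v \text{ reaches } K \text{ in } G[V_{\ge K}]\}.
\end{equation}
It follows that if $J$ is later than $K$ and $L(J)$ meets $L(K)$, then $L(J)\subsetneq L(K)$. So the loops form a laminar family, and each is a union of classes.

The \emph{loop tree} $\Lambda$ has a node for each class and a root $\bot$ that holds $s$. The parent of $J$ is the class with the smallest loop properly containing $L(J)$, or $\bot$ if there is none. Thus $L(K)$ is the union of the classes in the subtree of $K$.

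\begin{lemma}\label{lem:static}
An admissible order exists. The tree $D$, the classes, such an order, and $\Lambda$ can be computed in linear time.
\end{lemma}
\begin{proof}
Compute $D$ by (T1). For each edge $(u,v)$ with $u\ne d(v)$, form the edge $(x,v)$, where $x$ is the child of $d(v)$ that dominates $u$. One traversal of $D$, with the current root path stored in an array, finds all these edges. Their SCCs on $V\setminus s$ are the classes.

Run a DFS from $s$, and let $v_K$ be the first vertex of $K$ to be discovered. It is also the first vertex of $D(K)$, and it reaches all of $D(K)$ inside $D(K)$. So $D(K)$ consists of DFS descendants of $v_K$. Let $(u,v)$ be an entry of $K$. By Lemma~\ref{lem:entries}(b), $u$ is not a DFS descendant of $v_K$. Nor does $u$ finish before $v_K$ is discovered, since $v$ is undiscovered until then. So $u$ finishes after $v_K$. Sorting the classes by decreasing finishing time of $v_K$ therefore gives an admissible order.

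Finally, the DFS descendants of $v_K$ include $L(K)$ and exclude $d(K)$. Hence $L(K)=\mathit{loop}(v_K)$, and we can read $\Lambda$ off the loop nesting forest.
\end{proof}

\subsection{Class Graphs}

The \emph{class graph} $G_K$ has vertex set $K\cup\{o\}$, where $o$ is a new start vertex. Each entry $(u,v)$ of $K$ becomes an edge $(o,v)$. Each edge $(u,v)$ with $v\in K$ and $u\in D(x)$, for some $x\in K\setminus v$, becomes an edge $(x,v)$. All class graphs together can be built in linear time, as in the last proof. We identify each new edge with the edge it came from. For a subgraph $G'$ of $G$, we write $G_K\cap G'$ for the spanning subgraph of $G_K$ formed by the edges present in $G'$.

\begin{lemma}\label{lem:classgraph}
Let $K$ be a class of $G$, let $G'$ be a flow subgraph of $G$, and let $u,v\in K$.
\begin{itemize}
\item[(a)] $G_K\cap G'$ is a flow graph, and it has a $(u,v)$-fan if and only if $G'$ has one.
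\item[(b)] Each of $\dist(s,v)$, $\dist(u,v)$ and $F(u,v)$ in $G'$ exceeds its counterpart in $G_K\cap G'$ by at most $|V|-1-|K|$.
\item[(c)] If $K$ is a class of $G'$, then its entries in $G'$ are its entries in $G$ that belong to $G'$.
\end{itemize}
\end{lemma}
\begin{proof}
Here $D$, $d$ and $L$ refer to $G$. A simple path inside $D(K)$ with both ends in $K$ projects to a path of $G_K$ through the same vertices of $K$. A simple path from $s$ to $v$ stays in $D(K)$ after its last entry, so it projects to a path from $o$ to $v$. The second path of a $(u,v)$-fan avoids $d(K)$ and has both ends in $K$, so it lies in $L(K)\subseteq D(K)$. Hence reachability and fans carry over from $G'$ to $G_K\cap G'$.

Conversely, take an edge $(x,z)$ of $G_K\cap G'$ that came from $(y,z)$, and a simple path from $s$ to $y$ in $G'$. If $x\in K$, the part of this path from $x$ to $y$ lies in $D(x)$. If $x=o$, the whole path avoids $D(K)$ by Lemma~\ref{lem:entries}(b). Replace $(x,z)$ by that part, or by the whole path, followed by $(y,z)$. In a simple path or a fan, distinct edges have distinct tails, so the replacements use disjoint regions. We obtain a simple path or a fan of $G'$. Its additional vertices are distinct and lie outside $K\cup\{s\}$. This proves (a) and (b).

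For (c), a vertex of $D(K)$ is still dominated by a vertex of $K$ in $G'$. The tail of an entry is not, by Lemma~\ref{lem:entries}(b).
\end{proof}

\subsection{Monitoring a Single Class}

Let $Q$ be a flow graph with start vertex $o$ and a set $K$ of $k\ge 1$ other vertices. It undergoes deletions of edges that are not bridges. Fix a \emph{pivot} $\rho\in K$, and give each $v\in K$ four \emph{labels}, measured in $Q$:
\[
\delta(v)=\dist(o,v),\qquad h(v)=\dist(v,\rho),\qquad A(v)=F(\rho,v),\qquad B(v)=F(v,\rho).
\]
We also put $\delta(o)=0$ and $h(o)=\delta(\rho)$. Labels never decrease, and finite labels are at most $k$. By Lemma~\ref{lem:fan}, all labels are finite if and only if $K$ is a single class of $Q$.

A \emph{monitor} stores integer lower bounds $\hat\delta,\hat h,\hat A,\hat B$ on the labels, called \emph{estimates}. It raises them in unit steps, and it stops as soon as one reaches $k+1$.

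\begin{lemma}\label{lem:monitor}
Given initial estimates in $[0,k]$, a monitor can be implemented in space linear in the current size of $Q$ with the following behavior. Initially and after each deletion, it stops if $K$ is not a single class. Otherwise it provides a flow subgraph of $Q$ with at most $4k$ edges in which $K$ is a single class. Its expected total time is $O(|E(Q)|)$ for the initial graph, plus $O(k)$ per deletion, plus $O(\deg(v))$ per unit increase of an estimate of a vertex $v$.
\end{lemma}

The rest of this subsection proves the lemma. Initially and after each deletion, the monitor runs four \emph{sweeps}, which make $\hat\delta,\hat h,\hat A,\hat B$ exact in this order, unless it stops.

A sweep works on at most $k$ items. Each item has an unknown \emph{value}, an integer \emph{key} of absolute value $O(k)$ that bounds the value from below, and a distinct \emph{rank}. We repeatedly take the unsettled item with the lexicographically least pair (key, rank), and \emph{test} whether its value equals its key. If so, the item is \emph{settled}. Otherwise its key increases by one. This gives the following property.
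\begin{quote}
(S) When an item of rank $i$ is tested at key $t$, every item whose pair (key, rank) or (value, rank) is smaller than $(t,i)$ is settled.
\end{quote}
To schedule the tests, we radix sort the items once. The items that fail at key $t$ come out in rank order, and we merge them with the items whose initial key is $t+1$. The overhead is $O(k)$, plus $O(1)$ per test.

We keep the edges entering each vertex $v$ in a list $\mathit{In}(v)$. The edges leaving each vertex are grouped in two ways. The first grouping is by the value of $\hat h$ at the head. The second is by the value of $\hat B$ at the head, with each group subdivided by $\hat h$. Nonempty groups and subgroups are linked lists located through the dictionary.

In $O(1)$ expected time we can thus find an edge $(u,v)$ out of a given $u$ with prescribed $\hat h(v)$, or with prescribed $\hat B(v)$. In the latter case we can also exclude one value of $\hat h(v)$, by inspecting two subgroups. Raising an estimate of $v$ moves only edges that enter $v$, and so costs $O(\deg(v))$.

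\subsubsection{The distances $\delta$ and $h$}

In the first two sweeps the items are the vertices of $K$, the keys are the estimates, and the ranks are arbitrary.

To test whether $\delta(v)=t$, inspect the first edge $(u,v)$ of $\mathit{In}(v)$. If $\hat\delta(u)<t$, where $\hat\delta(o)=0$, the test succeeds. Otherwise stamp the edge with $t$, move it to the back, and repeat. The test fails when the first edge already has stamp $t$. Stamps persist between deletions, which is correct because estimates only grow. Each edge is moved at most once per value of $\hat\delta(v)$. After the sweep, the first edges of the lists form a shortest-path tree $T$ rooted at $o$.

In the second sweep, $\rho$ is settled at the start. For $v\neq\rho$, we have $h(v)=t$ exactly when some edge out of $v$ has a head with $\hat h=t-1$, by (S). This takes one lookup.

From now on each edge has the \emph{cost} $c(u,v)=\delta(u)+1-\delta(v)\ge0$. Edges of $T$ cost zero, and a path of length $\ell$ from $x$ to $y$ costs $\ell+\delta(x)-\delta(y)$. So the least costs of a $(\rho,v)$-fan and of a $(v,\rho)$-fan are, respectively,
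\[
a(v)=A(v)+\delta(\rho)-2\delta(v),\qquad b(v)=B(v)+\delta(v)-2\delta(\rho).
\]
Define $\hat a$ and $\hat b$ from $\hat A$ and $\hat B$ by the same formulas.

\subsubsection{Fans from the pivot}

Let $f(u,u')$ be the least total length of two vertex-disjoint paths from $\{o,\rho\}$ to $\{u,u'\}$, with $f(u,u)=\infty$. Their least cost is $g(u,u')=f(u,u')+\delta(\rho)-\delta(u)-\delta(u')$. Let $T(u,u')$ be the set of vertices on the tree path between $u$ and $u'$, excluding their NCA. The next lemma is a two-source, vertex-disjoint form of the idea behind~\cite{ST}.

\begin{lemma}\label{lem:forward}
$g(u,u')=\min\{a(x):x\in T(u,u')\}$. Consequently $g(u,u')\ge\min\{g(u,p),g(u',p)\}$ for every vertex $p$.
\end{lemma}
\begin{proof}
Assume $u\neq u'$. Let $x\in T(u,u')$ have finite $a(x)$, and say $x$ is an ancestor of $u$. Let $R$ be the union of $T$ and a cheapest $(\rho,x)$-fan. Its total cost is $a(x)$. Suppose a vertex $y$ meets all paths of $R$ from $\{o,\rho\}$ to $\{u,u'\}$. Then $y$ is a common tree ancestor of $u$ and $u'$, and so a proper ancestor of $x$. But one path of the fan avoids $y$, and we can extend it down the tree to $u$. So there is no such $y$. By Menger's theorem, $R$ contains two disjoint paths, and $g(u,u')\le a(x)$.

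Conversely, let $R$ be the union of $T$ and two disjoint paths of finite cost $g(u,u')$. Add a new start vertex with edges to $o$ and $\rho$. In the resulting dominator tree, let $y$ and $y'$ be the children of the root that dominate $u$ and $u'$. They lie on the paths of $T$ to $u$ and to $u'$, and the disjoint paths show that $y\ne y'$.

Suppose both are common ancestors of $u$ and $u'$ in $T$, say with $y$ above $y'$. We could then reach $y'$ avoiding $y$ and descend in $T$ to $u$, which is impossible. So one of them, call it $x$, lies in $T(u,u')$. In particular $x\neq o$. If $x=\rho$, then $a(x)=0$. Otherwise no other vertex separates $\{o,\rho\}$ from $x$ in $R$, so $R$ contains a $(\rho,x)$-fan. In both cases $a(x)\le g(u,u')$.

The second statement follows from $T(u,u')\subseteq T(u,p)\cup T(u',p)$.
\end{proof}

The third sweep has the vertices of $K$ as items, values $a$, keys $\hat a$, and ranks increasing with $\delta$. We first raise $\hat a(\rho)$ to zero and settle $\rho$.

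For $v\ne\rho$, call a pair of edges $(u,v),(u',v)$ \emph{good} if $f(u,u')+2\le\hat A(v)$. Equivalently,
\[
g(u,u')+c(u,v)+c(u',v)\le\hat a(v).
\]
A good pair exists if and only if $A(v)=\hat A(v)$. Indeed, the last edges of a fan of that length form a good pair. Conversely, we get a fan by extending the two disjoint paths to $v$ and cutting each at its first visit to $v$. Since $f$ never decreases, a pair cannot become good while $\hat A(v)$ is unchanged.

We maintain a \emph{scanned prefix} of $\mathit{In}(v)$ that contains no good pair. It is emptied whenever $\hat A(v)$ increases. An edge also leaves it when the edge is deleted, or is moved to the back by the first sweep.

To test $v$ at key $t$, let $(p,v)$ be the first edge of $\mathit{In}(v)$, which costs zero. Let $(u,v)$ be the first unscanned edge. If
\begin{equation}\label{eq:test}
g(u,p)+c(u,v)\le t,
\end{equation}
the test succeeds. Otherwise we add $(u,v)$ to the prefix and repeat. The test fails when no unscanned edge remains.

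This preserves the invariant. Every previously scanned edge $(u',v)$ satisfies $g(u',p)+c(u',v)>t$, because $(p,v)$ is then scanned too. So by Lemma~\ref{lem:forward} it does not form a good pair with $(u,v)$. An edge is added to the prefix at most once per value of $\hat A(v)$, plus once per move to the back.

It remains to evaluate~\eqref{eq:test}. By Lemma~\ref{lem:forward}, it holds exactly when some $x\in T(u,p)$ has $a(x)+c(u,v)\le t$. Any such $x$ is already settled, by (S). For if $c(u,v)>0$, then $a(x)<t$. If $c(u,v)=0$, then $\delta(x)\le\delta(u)=\delta(p)<\delta(v)$, so $x$ has smaller rank than $v$. We therefore need only the least value of a settled vertex of $T(u,p)$.

When a vertex $x$ is settled, cut the edge of $T$ above it. Using (T3), we identify each component of the resulting forest by its top vertex. We record the cuts in a history tree whose leaves are the current components. A cut gives the affected leaf two children and writes $a(x)$ on it. Vertices are settled in nondecreasing order of value, so the required minimum is written on the NCA of the leaves containing $u$ and $p$. It is $\infty$ if these leaves coincide. We rebuild both structures in every sweep. By (T2) and (T3), they cost $O(k)$ plus $O(1)$ per evaluation.

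\subsubsection{Fans to the pivot}

The values $b$ are distances in a residual network. That network has cycles of cost zero, which we must contract before a sweep can be applied.

Let $S=\{v:\delta(v)+h(v)=\delta(\rho)\}$ be the set of vertices on shortest paths from $o$ to $\rho$. An edge is \emph{geodesic} if it lies on such a path. Thus $(u,v)$ is geodesic exactly when $u\in S$ and $h(v)=h(u)-1$. Let $o=z_0,z_1,\dots,z_q=\rho$ be the vertices that lie on all these paths, in order. They are the vertices of $S$ whose value of $\delta$ is unique in $S$.

We partition $K$ into \emph{blocks}, each with a set of \emph{tails}. A vertex outside $S$ is a block on its own, and is the only tail of that block. For $1\le i\le q$ there is a block
\[
W_i=\{v\in S:\delta(z_{i-1})<\delta(v)\le\delta(z_i)\},
\]
whose tails are the vertices of $(W_i\setminus z_i)\cup\{z_{i-1}\}$. The blocks can be found in $O(k)$ time.

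The \emph{block graph}, which we do not build, has two kinds of arcs. Each non-geodesic edge $(u,v)$ with $u\ne\rho$ gives an arc of cost $c(u,v)$ from the block with tail $u$ to the block containing $v$. In addition, there is an arc of cost zero from $W_i$ to $W_{i-1}$ for $2\le i\le q$.

\begin{lemma}\label{lem:backward}
For $v\in K$, the value $b(v)$ is the distance in the block graph from the block containing $v$ to $W_q$.
\end{lemma}
\begin{proof}
Split each $x\in K\setminus\rho$ into $x^-$ and $x^+$, joined by an arc $(x^-,x^+)$ of capacity one and cost zero. Write $o^+$ for $o$ and $\rho^-$ for $\rho$. Each edge $(x,y)$ with $x\ne\rho$ becomes an arc $(x^+,y^-)$ of infinite capacity and cost $c(x,y)$. Then $b(v)$ is the least cost of sending one unit from $o^+$ and one unit from $v^-$ to $\rho^-$. A shortest path $P$ from $o$ to $\rho$ routes the first unit at cost zero, and all residual costs are nonnegative. By flow decomposition, $b(v)$ is the residual distance from $v^-$ to $\rho^-$.

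Let $N_i$ consist of the nodes $x^-$ for $x\in W_i$ and the nodes $x^+$ for tails $x$ of $W_i$. We claim that residual arcs of cost zero make $N_i$ strongly connected. This follows from three observations.
\begin{itemize}
\item The reverse of $P$ leads from $z_i^-$ to $z_{i-1}^+$ through all nodes of $P$ in $N_i$.
\item Every other node of $N_i$ lies on a path of geodesic edges that leaves $P$ and returns to it within $N_i$.
\item No vertex strictly between $z_{i-1}$ and $z_i$ lies on all shortest paths. So the geodesic edges can carry two units from $z_{i-1}^+$ to $z_i^-$, and there is a residual path of cost zero from $z_{i-1}^+$ to $z_i^-$.
\end{itemize}
We may therefore contract each $N_i$. For $x\notin S$ we may also contract $(x^-,x^+)$, the only residual arc leaving $x^-$. The arcs that remain come from non-geodesic edges or are of the form $(z_i^+,z_i^-)$. Up to self-loops, they are the arcs of the block graph.
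\end{proof}

The fourth sweep has the blocks as items. By Lemma~\ref{lem:backward}, $b$ is constant on each block. We raise $\hat b$ on each block to its maximum there, and use this common number as the key. The block $W_q$ is raised to zero and settled at the start. We rank the vertices outside $S$ first, by decreasing $\delta$, followed by $W_1,\dots,W_{q-1}$.

A non-geodesic edge $(u,v)$ of cost zero has $\delta(v)=\delta(u)+1$ and $v\notin S$. Hence every arc of cost zero out of an unsettled block leads to a block of smaller rank. By (S), a block $W$ tested at key $t$ has value $t$ exactly when it has an arc whose cost plus the key of its head equals $t$.

We check the arc from $W_i$ to $W_{i-1}$ directly. For the other arcs, we ask whether some tail $u$ of $W$ has a non-geodesic edge $(u,v)$ with $\hat b(v)+c(u,v)=t$, that is, with
\[
\hat B(v)=t+2\delta(\rho)-\delta(u)-1 .
\]
This is one lookup per tail, in which we exclude $\hat h(v)=h(u)-1$ if $u\in S$. So a test costs $O(|W|)$. A failed test raises $\hat B$ at every vertex of $W$, and the successful tests cost $O(k)$ together. This establishes the time bound of Lemma~\ref{lem:monitor}.

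\subsubsection{The sparse subgraph}

Suppose the monitor has not stopped. Keep $T$, and keep the edge found by each successful test of the last three sweeps. The resulting subgraph has at most $4k$ edges. It has the same $\delta$ and $h$ as $Q$, and hence the same blocks. All its labels $A$ are finite, by Lemma~\ref{lem:forward} and induction on the order of settling. All its labels $B$ are finite by Lemma~\ref{lem:backward}, since each block other than $W_q$ keeps an arc to a block settled before it. This completes the proof of Lemma~\ref{lem:monitor}.

\subsection{Deleting Edges}\label{sec:delete}

We allow two kinds of updates to the flow graph $G$.
\begin{itemize}
\item[(U1)] Delete an edge that is not a bridge.
\item[(U2)] Delete a nonempty set $Z\subseteq V\setminus s$ that has no edge to $V\setminus Z$.
\end{itemize}

\begin{theorem}\label{thm:classes}
The classes of $G$ can be maintained under any fixed sequence of these updates in $O(mn)$ expected total time and linear space.
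\end{theorem}
\begin{proof}
Each class $K$ stores a graph $Q_K$ on $K\cup\{o\}$, whose edges are identified with edges of $G$ having the same heads. We keep the following invariant.
\begin{quote}
(I) For every flow subgraph $G'$ of the current graph, $Q_K\cap G'$ is a flow graph whose classes are the classes of $G'$ contained in $K$.
\end{quote}
Initially $Q_K=G_K$, and (I) holds by Lemmas~\ref{lem:fan} and~\ref{lem:classgraph}(a). We draw a uniformly random permutation of $V$ once. The pivot of a class is always its first vertex in this permutation. We start a monitor on each $Q_K$, with all estimates zero.

In an update (U2), the set $Z$ is a union of classes, and no path that ends outside $Z$ meets it. So we simply discard the classes in $Z$.

In an update (U1), we delete the edge from the one graph $Q_K$ that contains it, if any. By (I), its monitor stops exactly when $K$ splits. In that case we compute the classes $J$ of $Q_K$ by Lemma~\ref{lem:static} and set $Q_J=(Q_K)_J$. Lemma~\ref{lem:classgraph}(a), applied to $Q_K$, shows that (I) is preserved. We then start a monitor on each $Q_J$.
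\begin{itemize}
\item If $J$ contains the pivot of $K$, the monitor \emph{inherits} its estimates: an old estimate $\ell$ becomes $\max\{0,\ell-(|K|-|J|)\}$. These are lower bounds by Lemma~\ref{lem:classgraph}(b), applied to $Q_K$.
\item Otherwise the monitor is \emph{fresh}, and all its estimates are zero.
\end{itemize}

There are fewer than $n$ splits, each costing $O(m)$, and at most $m$ deletions, each costing $O(n)$. It remains to pay for raising estimates. Give the monitor of $K$ the budget
\[
\sum_{v\in K}\deg(v)\sum_{\ell\in\{\hat\delta,\hat h,\hat A,\hat B\}}\bigl(|K|+1-\ell(v)\bigr).
\]
Every term is nonnegative, and a unit increase at $v$ lowers the budget by $\deg(v)$. An inheriting monitor needs no more than its predecessor has left, because $|J|+1-(\ell-|K|+|J|)=|K|+1-\ell$. The initial monitors need $O(mn)$ in total.

A fresh monitor for $J\subset K$ needs at most $8|J|\deg(J)$. The sequence of splits does not depend on the permutation, so this monitor is fresh with probability $1-|J|/|K|$. Its expected new budget is therefore at most $8\deg(J)(|K|-|J|)$. For each vertex, the differences $|K|-|J|$ along its successive classes sum to at most $n$. Hence the expected sum of the new budgets is at most $8mn$.
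\end{proof}

\section{Decremental Dominators and Loops}\label{sec:trees}

An \emph{epoch} ends whenever a class splits or an update (U2) occurs. There are $O(n)$ epochs. At the start of each, we recompute $D$, $\Lambda$, the entries and an admissible order by Lemma~\ref{lem:static}, and we initialize the lists described below. This costs $O(mn)$ overall. Within an epoch the classes are fixed and, by Lemma~\ref{lem:classgraph}(c), gain no entries. So the order stays admissible.

\subsection{Maintaining decrementally the dominator tree}

\begin{lemma}\label{lem:D}
Given the classes, $D$ can be maintained under updates (U1) and (U2) in $O(mn)$ total time and linear space.
\end{lemma}
\begin{proof}
After each deletion we rebuild $D$ by leaf insertions (T2), taking the classes in admissible order. When we reach $K$, the tails of its entries are already in the tree. By Lemma~\ref{lem:entries}(c), we need their NCA.

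The class stores its previous parent $p$, and a list of its entries with a scanned prefix. The invariant is that some proper descendant of $p$ dominates the tails of all scanned entries, if there are any. Deletions preserve this, and all tails remain in $D(p)$.

Let $y_0$ be the tail of the first entry, and $y$ the tail of the first unscanned entry. If their NCA is $p$, then $d(K)=p$, and we call these two entries, which may coincide, the \emph{witnesses} of $K$. Otherwise $y$ and $y_0$ lie below the same child of $p$, so we extend the prefix and repeat. If the list is exhausted, then $d(K)$ is a proper descendant of $p$. We compute it as the NCA of all tails, update $p$, and restart the scan.

Each restart costs $O(\deg(K))$ and gives every vertex of $K$ a new dominator. So the restarts cost $O(mn)$ in total. The remaining work is $O(n)$ per deletion and $O(m)$ per epoch.
\end{proof}

To handle bridges we use the following operation. Suppose $s\in C\subsetneq V$ and $G[C]$ is a flow graph. To \emph{shrink} $G$ to $C$, delete the edges from $Z=V\setminus C$ to $C$ in a fixed order, and then delete $Z$ by (U2). The edge deletions are of type (U1). Indeed, $C$ remains reachable inside $G[C]$, and a path to a vertex of $Z$ uses none of these edges after its last vertex in $C$.

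\begin{proof}[Proof of Theorem~\ref{thm:dom}]
We recognize bridges by Lemma~\ref{lem:entries}(d). To delete a bridge, we find in $O(m)$ time the set $C$ of vertices that are reachable without it, and shrink $G$ to $C$. This happens fewer than $n$ times. Later deletions of discarded edges are ignored. Now apply Theorem~\ref{thm:classes} and Lemma~\ref{lem:D}.
\end{proof}

\subsection{Maintaining decrementally the loop tree}

Within an epoch, \eqref{eq:loop} lets us repair $\Lambda$ by lifting subtrees, as \L\k{a}cki~\cite{Lacki} does for his SCC-decomposition.

\begin{lemma}\label{lem:L}
Given the classes, $\Lambda$ can be maintained under updates (U1) and (U2) in $O(mn)$ total time and linear space.
\end{lemma}
\begin{proof}
Let $\Lambda(K)$ be the union of the classes in the subtree of $K$ in the stored tree. We keep the following invariant, which holds at the start of an epoch by~\eqref{eq:loop}.
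\begin{quote}
(L) For every class $K$, we have $\Lambda(K)\subseteq V_{\ge K}$, and no edge of $G[V_{\ge K}]$ enters $\Lambda(K)$.
\end{quote}
The \emph{level} of an edge is the NCA of the nodes holding its endpoints. Its \emph{owner} is the child of the level whose subtree holds its tail, if there is such a child. Each edge stores its level, and each class lists the edges it owns. These data can be initialized in linear time.

After deleting an edge, we repeat the following step for as long as possible. Take a class $J$ that owns no edge and has a parent $K\ne\bot$, and make $J$ a child of the parent $K'$ of $K$. The only set that changes is $\Lambda(K)$. It loses $\Lambda(J)$, which has no edge to the rest of $\Lambda(K)$, so (L) is preserved. Edges of level $K$ that enter $\Lambda(J)$ get level $K'$ and owner $K$. Edges of level $K'$ that leave $\Lambda(J)$ get owner $J$. Nothing else changes, so it suffices to scan the edges incident to $\Lambda(J)$.

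We claim that $\Lambda(K)=L(K)$ for all $K$ when no step applies. By (L) and~\eqref{eq:loop}, $L(K)\subseteq\Lambda(K)$. For the converse, assume the claim for the children of $K$, so that their sets are strongly connected. Each child $J$ owns an edge into $K$, or into $\Lambda(J')$ for a sibling $J'$. In the second case, (L) shows that $J'$ is later than $J$. Following such edges, every vertex of $\Lambda(K)$ reaches $K$ inside $\Lambda(K)$. The claim follows from~\eqref{eq:loop}.

For the running time, define the depth of $v$ as the number of classes $K$ with $v\in\Lambda(K)$. A step lowers the depth of every vertex whose edges it scans. Depths can rise only between epochs. If a new class $J$ is contained in an old class $K$, then its loop is strongly connected and avoids the old $d(K)$, so it lies in the old $L(K)$. A depth therefore rises by at most the number of additional classes created by the split. These numbers sum to less than $n$. Hence the edges of each vertex are scanned at most $2n$ times.
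\end{proof}

\subsection{Maintaining a sparse certificate}

\begin{lemma}\label{lem:cert}
In $O(mn)$ expected total time and linear space, we can also maintain a flow subgraph $H$ with $O(n)$ edges such that every $G'$ with $H\subseteq G'\subseteq G$ has the same classes, dominator tree, loop tree and bridges as $G$.
\end{lemma}
\begin{proof}
Put into $H$ a shortest-path tree of $G$, maintained in $O(mn)$ total time as in the first sweep. For each class, add the edges supplied by its monitor, its witnesses, two distinct entries if it has two, and one edge that it owns if there is one.

The tree makes $G'$ a flow subgraph. By (I) and Lemma~\ref{lem:monitor}, it has the same classes as $G$. By Lemma~\ref{lem:classgraph}(c), its entries are the entries of $G$ that it contains, so our order is admissible for it. Lemma~\ref{lem:entries}(c), the witnesses and induction along this order give the same dominator tree. Lemma~\ref{lem:entries}(d) gives the same bridges. Finally, $\Lambda$ satisfies (L) in $G'$ and admits no lifting step there. By the proof of Lemma~\ref{lem:L}, it is the loop tree of $G'$.
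\end{proof}

We call the combination of Theorem~\ref{thm:classes} and Lemmas~\ref{lem:D}--\ref{lem:cert} a \emph{rooted structure}. Deleted edges are freed. So, apart from the shared hash table, its space is linear in its initial number of vertices plus its current number of edges.

\section{Strong Connectivity under Vertex and Edge Failures}

\subsection{Answering queries}

Let $G$ now be an arbitrary digraph, let $C$ be one of its SCCs, and let $r\in C$. Both $G[C]$ and its reverse are flow graphs with start vertex $r$. Denote their trees by $D,\Lambda$ and $D^R,\Lambda^R$. The following lemma is a version, for these trees, of the characterization in~\cite{GIP20}.

\begin{lemma}\label{lem:query}
Let $u,v,w\in C$ be distinct.
\begin{itemize}
\item[(a)] Suppose $u$ or $v$ lies in $D(w)$, and let $K$ be the NCA in $\Lambda$ of the nodes holding $u$ and $v$. Then $u$ and $v$ are strongly connected in $G\setminus w$ if and only if $K\ne\bot$ and $d(K)\in D(w)$. The same holds for $D^R$ and $\Lambda^R$.
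\item[(b)] If neither $u$ nor $v$ lies in $D(w)\cup D^R(w)$, then they are strongly connected in $G\setminus w$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) If $K\neq\bot$ and $d(K)\in D(w)$, then $L(K)\subseteq D(K)$ avoids $w$, and it contains $u$ and $v$. Conversely, suppose an SCC $X$ of $G\setminus w$ contains both. Paths in $G[C]$ enter $D(w)$ only through $w$, so $X\subseteq D(w)\setminus w$. Let $x\in X$ have least depth in $D$, and let $J$ be its class. Then $d(x)\notin X$, so $X\subseteq L(J)$. Thus $K$ is in the subtree of $J$, and $K\subseteq L(J)\subseteq D(J)\subseteq D(w)\setminus w$.

(b) Both vertices are strongly connected to $r$ in $G\setminus w$.
\end{proof}

With preorder intervals for the dominator trees and NCA structures for the loop trees, the lemma gives a constant-time test. Queries in which $u,v,w$ are not distinct, or do not all lie in one SCC, are answered directly from the SCCs.

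Edge failures reduce to vertex failures, as observed in~\cite{GHIKP}. An edge $e=(x,y)$ inside $C$ is a strong bridge exactly when it is a bridge of one of the two flow graphs, which we test by Lemma~\ref{lem:entries}(d). The failure of any other edge changes no SCC. If $e$ is a strong bridge, then no SCC of $G\setminus e$ contains both $x$ and $y$. So two vertices are strongly connected in $G\setminus e$ exactly when they are strongly connected in $G\setminus x$ or in $G\setminus y$.

\subsection{Maintaining decrementally all components}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Draw a uniformly random permutation of the vertices, and let the root of each SCC $C$ be its first vertex. If $|C|>1$, keep rooted structures for $G[C]$ and for its reverse. Each rooted structure uses its own independent permutation.

Deleting an edge between two SCCs requires no work. An edge inside $C$ that is not a strong bridge is deleted by (U1) from the structures that contain it. When a strong bridge of $C$ is deleted, we compute the new SCCs in $O(m)$ time; this happens fewer than $n$ times. We shrink both structures to the new SCC that contains the old root. This also removes the deleted edge, whose endpoints are now in different SCCs. On each of the other new SCCs we start fresh structures.

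To save space, we restart the structures of an SCC, with the same root, whenever it has lost at least half of its vertices since they were last started. Each pair of structures then uses space linear in the current size of $G[C]$. The total space is $O(m+n)$.

Condition on the permutation that selects the roots. Every rooted structure then receives a fixed sequence of updates. A pair started on $C$ costs $O(|C|\deg(C))$ in expectation. This includes its restarts, whose costs decrease geometrically. When $C$ splits, a part $C'$ needs fresh structures with probability $1-|C'|/|C|$. Its expected cost is thus $O(\deg(C')(|C|-|C'|))$. As in the proof of Theorem~\ref{thm:classes}, these terms sum to $O(mn)$.

After each deletion we preprocess the trees for constant-time queries, in $O(n)$ time. Finally, let $H$ be the union of the certificates of Lemma~\ref{lem:cert}, with all edges in their original direction. It has $O(n)$ edges and the same SCCs as $G$. Within each SCC it has the same four trees and the same bridges in both directions. By the previous subsection, every failure query has the same answer in $H$ as in $G$.
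\end{proof}

\subsection{Further queries and $2$-edge-connectivity}

Georgiadis, Italiano and Parotsidis~\cite{GIP20} show that, after linear-time preprocessing of a static strongly connected digraph, the queries listed below can be answered in the stated times. They also compute its $2$-edge-connected components in linear time. These are the maximal sets of vertices that remain strongly connected after any one edge fails.

\begin{corollary}\label{cor:apps}
In $O(mn)$ expected total time and $O(m+n)$ space, we can maintain under any fixed sequence of edge deletions the strong bridges, the $2$-edge-connected components, and the maximal $2$-edge-connected subgraphs of a digraph $G$. Within the same bounds we can report:
\begin{itemize}
\item[(i)] for a vertex or edge $x$, the number of SCCs of $G\setminus x$ and their largest and smallest size, in $O(1)$ time;
\item[(ii)] for a vertex or edge $x$, all SCCs of $G\setminus x$, in $O(n)$ time;
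\item[(iii)] for two strongly connected vertices, all $k$ vertices, or all $k$ edges, whose failure separates them, in $O(k+1)$ time.
\end{itemize}
\end{corollary}
\begin{proof}
After each deletion, run the algorithms of~\cite{GIP20} on the SCCs of $H$, in $O(n)$ time. For (i), also record the number of SCCs of $H$, and the two largest and the two smallest. Everything in the statement except the maximal subgraphs is determined by the SCCs under single failures, so the answers for $H$ are correct for $G$.

For the maximal $2$-edge-connected subgraphs we follow~\cite{GHIKP} and keep a second copy of the graph. Initially and after each deletion, we repeatedly delete its lowest-numbered strong bridge until none is left. Such an edge belongs to no $2$-edge-connected subgraph, now or later. Hence the nontrivial SCCs of the copy are the required subgraphs. The additional deletions do not depend on our random choices, so Theorem~\ref{thm:main} applies.
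\end{proof}

\end{document}
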